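\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\holim}{holim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
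\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Cancelling projective lines in derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all admissible subcategories of the derived category of $X\times\P^1$ when $X$ has trivial canonical bundle. In particular, such a product contains no phantom. For arbitrary $X$, we prove that the derived category of a non-uniruled variety embeds into that of $X\times(\P^1)^l$ only if it embeds into that of $X$. Our results complement the work of Pirozhkov on varieties which are finite over an abelian variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The admissible subcategories of the derived category $\Db(X)$ of a smooth projective variety are understood in few cases. There are no non-trivial ones if the canonical bundle is globally generated \cite{KO}, and on $\P^2$ they are all generated by exceptional collections \cite{Pir23a}. In general one has to reckon with \emph{phantoms}, which Hochschild homology does not see. They occur on surfaces of general type \cite{BGKS}, on products \cite{GO13}, and on rational surfaces \cite{Kra24}.

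This paper is about what happens when $X$ is multiplied by a projective line. Every decomposition of $\Db(X)$ gives decompositions of $\Db(X\times\P^1)$, and one would like to know whether anything new can appear. There are two basic forms of this question. If $\Db(X)$ is indecomposable, does $\Db(X\times\P^1)$ have only the obvious decompositions? If $\Db(Z)$ embeds into $\Db(X\times\P^1)$ and $Z$ is not uniruled, does it embed into $\Db(X)$?

We first fix some terminology. We work over $k=\mathbb C$. By a \emph{smooth proper category} we mean the category $\A=\Perf(A)$ of perfect modules over a smooth and proper dg algebra $A$. Admissible subcategories of $\Db(X)$ are examples. We call $\A$ \emph{connected} if it is non-zero and is not the orthogonal sum of two non-zero subcategories. We call it \emph{Calabi--Yau} if $\HH^0(\A)=k$ and its Serre functor is a shift. A \emph{phantom} is a non-zero admissible subcategory with $\HH_\bullet=0$; this includes what are usually called quasi-phantoms.

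The closest earlier result is the following.

\begin{theorem}[Pirozhkov {\cite{Pir23b}}]\label{thm:pir}
Let $X$ and $Y$ be smooth projective varieties, and assume that $X$ admits a finite morphism to an abelian variety. Then every admissible subcategory of $\Db(X\times Y)$ has the form $\Db(X)\boxtimes\B$ with $\B\subseteq\Db(Y)$ admissible.
\end{theorem}

The proof of Theorem \ref{thm:pir} rests on the action of $\mathrm{Pic}^0(X)$, so it says nothing about simply connected varieties. Our first result answers the first question for every variety with trivial canonical bundle. It covers K3 surfaces, hyperk\"ahler manifolds and Calabi--Yau threefolds, as well as the K3 categories of cubic fourfolds.

\begin{theorem}\label{thm1}
Let $\A$ be a Calabi--Yau category. The admissible subcategories of $\A\otimes\Db(\P^1)$ are $0$, the whole category, and the subcategories $\A\otimes\O(j)$ with $j\in\mathbb Z$. In particular, none of them is a phantom.
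\end{theorem}

Our second result answers the second question, with no assumption on $X$. Let $P$ be a product of projective spaces whose dimensions have the form $2^a-1$, for instance $(\P^1)^l$ or $\P^3$. We call $P$ a \emph{dyadic product}, and we write $e(P)$ for its topological Euler characteristic.

\begin{theorem}\label{thm2}
Let $X$ and $Z$ be smooth projective varieties with $Z$ not uniruled, and let $P$ be a dyadic product. If there is a fully faithful exact functor $\Db(Z)\to\Db(X\times P)$, then there is one $\Db(Z)\to\Db(X)$.
\end{theorem}

Some condition on $Z$ is needed, as one sees by taking $Z=P$ and $X$ a point. What we use is that $\Db(Z)$ is \emph{torus-free} (Definition \ref{def:tf}), a property which also holds for every category with $\HH^1=0$. Theorem \ref{thm2} is a consequence of the following statement about arbitrary decompositions.

\begin{theorem}\label{thm3}
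Let $\A$ be a smooth proper category and let $P$ be a dyadic product. A semiorthogonal decomposition $\A\otimes\Db(P)=\langle\B_1,\dots,\B_r\rangle$ gives rise to decompositions
\[
\A=\langle\B_1^{(\nu)},\dots,\B_r^{(\nu)}\rangle,\qquad \nu=1,\dots,e(P),
\]
with the following properties.
\begin{enumerate}
\item For all $i$ and $m$ we have $\dim\HH_m(\B_i)=\sum_\nu\dim\HH_m(\B_i^{(\nu)})$.
\item If $\B_i$ is torus-free, then $\B_i$ is equivalent to $\bigoplus_\nu\B_i^{(\nu)}$.
\end{enumerate}
\end{theorem}

The idea of the proof is visible on $\P^1$. Its derived category is that of the quiver with two vertices and two arrows $x,y$. Decompositions respect the grading by the number of $x$'s, so they survive when $x$ is moved to cohomological degree $-1$. After that move one can turn on the differential $dx=sy$. For $s\neq0$ the two arrows cancel and the two vertices come apart.

We would like to conclude that $X\times P$ contains a phantom only if $X$ does. We fall short of this in general. Theorem \ref{thm3} proves it for torus-free phantoms (Corollary \ref{cor:phantom}), but we cannot exclude that some other phantom disappears when $s$ becomes non-zero. That would contradict the following statement, which is a form, for dg algebras, of a conjecture of Belmans--Okawa--Ricolfi on non-trivial decompositions in families \cite{BOR}.

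\begin{conjecture}\label{conj}
Let $B$ be a smooth and proper dg algebra over $k[s]$. If the fibres of $B$ at all $s\neq0$ are acyclic, then so is the fibre at $s=0$.
\end{conjecture}

\begin{theorem}\label{thm4}
Assume Conjecture \ref{conj}. If $P$ is a dyadic product, then $\A\otimes\Db(P)$ contains a phantom if and only if $\A$ does.
\end{theorem}

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} do not depend on Conjecture \ref{conj}.

In Section \ref{sec:graded} we show that decompositions are compatible with gradings and with regrading. Torus-free categories are introduced in Section \ref{sec:tf}, and Theorem \ref{thm1} is proved in Section \ref{sec:cy}. In Section \ref{sec:deform} we lift decompositions along graded deformations, and in Section \ref{sec:cancel} we deduce Theorems \ref{thm2} and \ref{thm3}. Section \ref{sec:towards} is devoted to phantoms.

\begin{remark}
Several ingredients are variants of known ones. The invariance of decompositions under connected groups, and the use of maps from the identity to the Serre functor, go back to Kawatani--Okawa \cite{KO}. Equivariant decompositions were studied by Elagin \cite{Ela12}, and gradings on rigid modules by Seidel \cite{Sei12}. That decompositions deform is a theorem of Belmans--Okawa--Ricolfi \cite{BOR}. We prove the graded versions that we need.
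\end{remark}

\begin{remark}
The restriction on the dimensions of the factors of $P$ comes from our method, which cancels homogeneous coordinates in pairs. We prove nothing about $X\times\P^2$.
\end{remark}

\noindent\textbf{Conventions.}
Modules are right dg modules, functors are derived, and $\Hom^\bullet$ is the complex of morphisms. In a semiorthogonal decomposition $\langle\B_1,\dots,\B_r\rangle$ we have $\Hom^\bullet(\B_j,\B_i)=0$ for $j>i$, and components are allowed to be zero. The components of a decomposition of a smooth proper category are smooth and proper. Conversely, a smooth proper full subcategory of a smooth proper category is admissible \cite{Orl16}. Hochschild homology is additive in semiorthogonal decompositions \cite{Kuz09}. We use freely that, for a semiorthogonal sequence of thick subcategories of an idempotent complete category, the objects which admit a decomposition form a thick subcategory.

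\section{Gradings and semiorthogonal decompositions}\label{sec:graded}

In this section we compare decompositions of graded and ungraded modules. Throughout, $A$ is a smooth and proper dg algebra.

\subsection{Weighted algebras}
A dg algebra is \emph{weighted} if it has a second $\mathbb Z$-grading, by \emph{weights}, which is preserved by the differential. Let $R$ be either $k$ or $k[s]$, with $s$ of degree $0$ and weight $1$. A \emph{directed algebra} is a weighted dg $R$-algebra $\Lambda$, free of finite rank over $R$, with closed orthogonal idempotents $e_1,\dots,e_N$ of weight $0$ and sum $1$, such that $e_i\Lambda e_i=Re_i$ and $e_i\Lambda e_j=0$ for $i>j$.

Put $C=A\otimes\Lambda$, with $A$ in weight $0$. For a graded module $M$ we set $M\tw j_w=M_{w-j}$. The modules $C\tw j$ generate a thick subcategory $\Perf^\gr(C)$ of the derived category of graded modules. Since $A$ is smooth and $\Lambda$ is directed, a graded module is perfect if and only if its cohomology is finitely generated over $R$. For $M,M'\in\Perf^\gr(C)$, the complex of ungraded morphisms is
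\begin{equation}\label{eq:hom}
\Hom^\bullet_C(M,M')=\bigoplus_j\Hom^\bullet_\gr(M\tw j,M'),
\end{equation}
and it is a perfect complex of graded $R$-modules.

Each module $e_iC\tw j$ has graded endomorphism algebra $A$, and any finite set of these modules can be ordered into a semiorthogonal sequence. Hence
\begin{equation}\label{eq:hh}
\HH_\b{}(\Perf^\gr(C))=\HH_\bullet(A)^{\oplus N}\otimes k[t^{\pm1}],
\end{equation}
where $t$ acts by $\tw1$. A decomposition $\langle\G_1,\dots,\G_r\rangle$ of $\Perf^\gr(C)$ is \emph{stable} if $\G_i\tw1=\G_i$ for all $i$. Then $\HH_m(\G_i)$ is a direct summand of \eqref{eq:hh}, so it is a free $k[t^{\pm1}]$-module of finite rank.

Let $\overline C=C$ if $R=k$, and $\overline C=C/(s-1)$ if $R=k[s]$. Write $M\mapsto\overline M$ for the functor $\Perf^\gr(C)\to\Perf(\overline C)$ which forgets the weights and, in the second case, sets $s=1$.

\begin{lemma}\label{lem:down}
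Let $\langle\G_1,\dots,\G_r\rangle$ be a stable decomposition, and let $\overline\G_i$ be the thick subcategory generated by the image of $\G_i$. Then $\Perf(\overline C)=\langle\overline\G_1,\dots,\overline\G_r\rangle$, and $\dim\HH_m(\overline\G_i)$ is the rank of $\HH_m(\G_i)$.
\end{lemma}
\begin{proof}
The complex $\Hom^\bullet(\overline M,\overline{M'})$ is obtained from \eqref{eq:hom} by base change, which gives semiorthogonality. The module $\overline C$ admits a decomposition, and therefore every perfect module does. The map on Hochschild homology is the quotient of \eqref{eq:hh} by $t-1$, and it sends $\HH_m(\G_i)$ to $\HH_m(\overline\G_i)$. The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:up}
Assume $R=k$, and let $\Perf(C)=\langle\B_1,\dots,\B_r\rangle$. Put $\B_i^\gr=\{M\in\Perf^\gr(C):\overline M\in\B_i\}$. Then $\langle\B_1^\gr,\dots,\B_r^\gr\rangle$ is a stable decomposition of $\Perf^\gr(C)$, and $\overline{\B_i^\gr}=\B_i$.
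\end{lemma}
\begin{proof}
By considering the decompositions $\langle\langle\B_1,\dots,\B_i\rangle,\langle\B_{i+1},\dots,\B_r\rangle\rangle$ we reduce to the case of two components $\langle\cP,\Q\rangle$. This decomposition extends to perfect modules over $C\otimes k[t^{\pm1}]$, compatibly with specialization of $t$. It also extends to a decomposition $\langle\widehat\cP,\widehat\Q\rangle$ of the derived category of all $C$-modules.

For a perfect module $M$, let $I(M)$ be $M\otimes k[t^{\pm1}]$, on which $c\in C_w$ acts by $c\otimes t^w$. It is perfect over $C\otimes k[t^{\pm1}]$. Its fibre at $\lambda\in\Gm$ is the twist $M^\lambda$ of $M$ by the automorphism $c\mapsto\lambda^wc$.

Let $M$ be a generator of $\cP$. The $\Q$-component of $I(M)$ is perfect over $k[t^{\pm1}]$ and vanishes at $t=1$. Thus $\cP^\lambda\subseteq\cP$ for all but finitely many $\lambda$. Every element of $\Gm$ is a product of two such $\lambda$, so the inclusion holds for all $\lambda$. The $\Q$-component of $I(M)$ then has no non-zero fibre, and it is zero. Hence $I(\cP)\subseteq\widehat\cP$. In the same way $I(\Q)\subseteq\widehat\Q$.

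Now regard $I(M)$ as a graded $C$-module, with $M\otimes t^w$ in weight $w$. The functor $I$, defined in this way for all modules, is right adjoint to the functor which forgets weights. A graded module $M$ is a direct summand of $I(\overline M)$, by the maps $m\mapsto m\otimes t^{\mathrm{wt}(m)}$ and $m\otimes t^w\mapsto m_w$. It follows that there are no morphisms from graded modules lying in $\widehat\Q$ to graded modules lying in $\widehat\cP$. If $M\in\Perf^\gr(C)$, then $I(\overline M)$ decomposes with respect to these two subcategories, and hence so does its summand $M$. The two components of $M$ lift those of $\overline M$, so they have finite-dimensional cohomology and are perfect. Taking $M=C$ gives graded generators of $\cP$ and $\Q$.
\end{proof}

\subsection{Shearing}
Let $\Lambda$ be a directed algebra over $k$ concentrated in degree $0$, and let $c\in\mathbb Z$. We denote by $\Lambda^{[c]}$ the same associative algebra, with zero differential and with $\Lambda_w$ placed in degree $cw$. No signs are introduced in the multiplication.

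\begin{lemma}\label{lem:shear}
There is an equivalence $\Sigma\colon\Perf^\gr(A\otimes\Lambda)\to\Perf^\gr(A\otimes\Lambda^{[c]})$ which carries the functor $\tw1[c]$ to the functor $\tw1$. It identifies the stable decompositions of the two categories, and it preserves the ranks of the groups $\HH_m(\G_i)$.
\end{lemma}
\begin{proof}
The category $\Perf^\gr(\Lambda)$ is generated by the objects $F_j=\Lambda\tw j[cj]$, and $\Hom^\bullet_\gr(F_i,F_j)$ is $\Lambda_{i-j}$ placed in degree $c(i-j)$. So the dg category with objects $F_j$ is isomorphic to the one with objects $\Lambda^{[c]}\tw j$. The functor $\tw1[c]$ sends $F_j$ to $F_{j+1}$ and acts on $\Lambda_{i-j}$ by the sign $(-1)^{c(i-j)}$. Rescaling $F_j$ by $(-1)^{cj}$ removes this sign. Tensoring with $A$ gives $\Sigma$. On Hochschild homology, $\Sigma$ replaces $t$ by $(-1)^ct$, which does not affect ranks.
\end{proof}

\section{Torus-free categories}\label{sec:tf}

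A weighted dg algebra $B$ has an \emph{Euler class} $\theta_B\in\HH^1(B)$, the class of the derivation which is multiplication by $w$ on $B_w$.

\begin{definition}\label{def:tf}
A smooth proper category $\B$ is \emph{torus-free} if $\theta_B=0$ for every weighted dg algebra $B$ with $\Perf(B)\simeq\B$.
\end{definition}

This holds if $\HH^1(\B)=0$. For example, let $S$ be a surface with $H^1(\O_S)=H^0(T_S)=0$. Then the orthogonal of an exceptional collection of height at least $3$ on $S$ is torus-free \cite{Kuz15}.

\begin{lemma}\label{lem:nonuniruled}
If $Z$ is smooth, projective and not uniruled, then $\Db(Z)$ is torus-free.
\end{lemma}
\begin{proof}
Let $\Perf(B)\simeq\Db(Z)$ with $B$ weighted. The action of $\Gm$ on $B$ gives a family of invertible Fourier--Mukai kernels on $Z\times Z$, parametrized by $\Gm$. Its fibre at $1$ is $\O_\Delta$, and its first-order deformation class there is $\theta_B$. By Rouquier's theorem \cite{Rou11}, such families are classified by a locally algebraic group whose identity component is $\mathrm{Aut}^0(Z)\ltimes\mathrm{Pic}^0(Z)$. As $Z$ is not uniruled, this component is an abelian variety. Every morphism from $\Gm$ to it is constant, so $\theta_B=0$.
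\end{proof}

Let $R=k$ and let $\G$ be a component of a stable decomposition of $\Perf^\gr(C)$. An object $G\in\G$ is a \emph{weightless generator} if its twists generate $\G$ and $\Hom^\bullet_\gr(G\tw j,G)=0$ for $j\neq0$. In that case $\overline\G\simeq\Perf(\End^\bullet_\gr(G))$ by \eqref{eq:hom}. The equivalence of Lemma \ref{lem:shear} preserves weightless generators and their endomorphism algebras.

\begin{lemma}\label{lem:weightless}
Let $\B$ be a component of a decomposition of $\Perf(C)$. If $\theta_C$ restricts to zero in $\HH^1(\B)$, then $\B^\gr$ has a weightless generator. This is the case if $\B$ is torus-free.
\end{lemma}
\begin{proof}
Let $G$ be the component of the graded module $C$ in $\B^\gr$. Its twists generate $\B^\gr$. The algebra $B=\End^\bullet_C(G)$ is weighted by \eqref{eq:hom}, and $\Perf(B)\simeq\B$. The Euler classes of $B$ and $C$ are both restrictions of the Euler class of the weighted dg category of all graded perfect modules. So $\theta_B$ is the restriction of $\theta_C$, and it vanishes under either hypothesis.

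Write the Euler derivation as the coboundary of a Hochschild cochain. The term of arity zero of this cochain gives, up to sign, a class $h\in H^0(B)$ such that $[h,b]=wb$ for all $b\in H^\bullet(B)_w$. We may take $h$ of weight $0$, that is, a graded endomorphism of $G$. Decompose $G=\bigoplus G_\lambda$ according to the generalized eigenvalues of $h$. On morphisms from $G_\lambda$ to $G_\mu$ the operator $[h,-]-(\mu-\lambda)$ is nilpotent. Hence all such morphisms have weight $\mu-\lambda$.

Choose a set of representatives for $k/\mathbb Z$, and twist each $G_\lambda$ by the integer which separates $\lambda$ from its representative. After this, the weight of a non-zero morphism is an integer and is also a difference of two representatives. It is therefore zero.
\end{proof}

\section{The Calabi--Yau case}\label{sec:cy}

In this section $\A=\Perf(A)$ is Calabi--Yau with Serre functor $[n]$, and $\cC=\A\otimes\Db(\P^1)$. Let $\Lambda=\End(\O\oplus\O(1))$, weighted so that the homogeneous coordinates $x$ and $y$ have weights $1$ and $0$. Then $\cC=\Perf(C)$ with $C=A\otimes\Lambda$. Graded $C$-modules are the same as $\Gm$-equivariant families of $A$-modules over $\P^1$. We write $\omega$ for the canonical bundle of $\P^1$, with its natural linearization.

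\begin{lemma}\label{lem:euler}
For every decomposition $\cC=\langle\B_1,\B_2\rangle$, the class $\theta_C$ restricts to zero on at least one of the two components.
\end{lemma}
\begin{proof}
For a smooth proper category $\B$, let $\Delta_\B$ be the diagonal bimodule and let $\Delta_\B^\vee$ be its linear dual, which represents the Serre functor. Put $H(\B)=\Hom(\Delta_\B,\Delta_\B^\vee[-n])$. This space is dual to a Hochschild homology group of $\B$, and restriction of bimodules to a subcategory is dual to the induced map on Hochschild homology. By additivity, restriction is an isomorphism $H(\cC)\to H(\B_1)\oplus H(\B_2)$. Thus $H(\cC)=K_1\oplus K_2$, where $K_i$ is the kernel of restriction to $\B_i$.

On $\P^1\times\P^1$, the complex $\Hom^\bullet(\O_\Delta,\O_\Delta\otimes\omega[1])$ is concentrated in degree $0$. There it is an extension of $H^0(T_{\P^1}\otimes\omega)=k$ by $H^1(\omega)=k$. Since $\HH^0(\A)=k$, the K\"unneth formula identifies $H(\cC)$ with this space.

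The section $xy$ of $\omega^{-1}=T_{\P^1}$ is, up to a scalar, the Euler vector field. It defines a map $\alpha\colon\Delta_\cC^\vee[-n]\to\Delta_\cC[1]$. Composition with $\alpha$ sends $H^1(\omega)$ to $H^1(\O)=0$. It sends $H^0(T_{\P^1}\otimes\omega)$ onto the line spanned by the Euler field in $H^0(T_{\P^1})=\HH^1(\P^1)$. So there is a non-zero linear form $\varepsilon$ on $H(\cC)$ such that
\[
\alpha\circ\sigma=\varepsilon(\sigma)\,\theta_C\qquad\text{for all }\sigma\in H(\cC).
\]
For some $i$ there is $\sigma\in K_i$ with $\varepsilon(\sigma)=1$. Restricting the equality to $\B_i$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:cy}
Let $\B\subseteq\cC$ be a non-zero admissible subcategory such that $\B^\gr$ has a weightless generator. Then $\B=\A\otimes\O(j)$ for some $j$.
\end{proposition}
\begin{proof}
Let $G$ be a weightless generator. Let $\E$ be the equivariant perfect complex on $\P^1$ whose fibre at $p$ is $\End^\bullet_A(G_p)$. Then $\RG(\E)=\End_C^\bullet(G)$ has only the weight $0$. Since $\A$ is Calabi--Yau, $\E^\vee\simeq\E[n]$ equivariantly. By Serre duality on $\P^1$, the complex $\RG(\E\otimes\omega)$ also has only the weight $0$.

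The complex $\E$ is a direct sum of shifts of equivariant line bundles and of cyclic torsion sheaves supported at $0$ or $\infty$. We examine these summands. If $L$ has degree $d$, then $\RG(L)$ has $|d+1|$ distinct weights and $\RG(L\otimes\omega)$ has $|d-1|$. So $d=0$, and $L$ is the trivial equivariant bundle. A cyclic torsion sheaf of length $\ell$ has $\ell$ distinct weights, and tensoring with $\omega$ shifts them by $\pm1$. So no torsion sheaf occurs. We conclude that $\E\simeq\RG(\E)\otimes\O$.

Consequently, restriction to any point $p\in\P^1$ is a fully faithful functor $\B\to\A$. Its image is admissible. By Serre duality a semiorthogonal decomposition of $\A$ is orthogonal, and $\A$ is connected because $\HH^0(\A)=k$. Hence $G_p$ generates $\A$.

The fibre $G_0$ is a direct sum of $A$-modules of different weights. These summands are mutually orthogonal, since $\E$ has weight $0$ at $0$, and they generate $\A$. So $G_0$ has a single weight, and the same is true of $G_\infty$. After tensoring with an equivariant line bundle, we may assume that both weights are $0$.

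The restriction of $G$ to the chart around $0$ is a graded perfect $A\otimes k[z]$-module $M$ whose reduction modulo $z$ has weight $0$. By the graded Nakayama lemma, $M\simeq M_0\otimes k[z]$. Likewise, the restriction to the other chart is $M'_0\otimes k[z^{-1}]$. The \v Cech complex now shows that $F=\RG(G)$ has weight $0$ and maps isomorphically to $M_0$ and $M'_0$. Thus $F\otimes\O\to G$ is an isomorphism. As $F$ generates $\A$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\B$ be an admissible subcategory other than $0$ and $\cC$. By Lemmas \ref{lem:euler} and \ref{lem:weightless}, Proposition \ref{prop:cy} applies to one of the components of $\cC=\langle\B^\perp,\B\rangle$. That component is $\A\otimes\O(j)$, so the other is $\A\otimes\O(j\pm1)$. Finally $\HH_\bullet(\A)\neq0$, since one of its graded pieces is dual to $\HH^0(\A)$.
\end{proof}

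\section{Lifting decompositions}\label{sec:deform}

Let $R=k[s]$, let $\Lambda$ be a directed algebra over $R$, and put $C=A\otimes\Lambda$ and $C_0=C/s$. Reduction modulo $s$ and restriction of scalars are adjoint functors $i^*$ and $i_*$ between $\Perf^\gr(C)$ and $\Perf^\gr(C_0)$. There is a triangle
\begin{equation}\label{eq:tri}
F\tw1[1]\longrightarrow i^*i_*F\longrightarrow F.
\end{equation}
We say that a sequence of graded modules \emph{escapes} if, for every $w$, almost all of them have no cohomology in weights $\le w$.

\begin{lemma}\label{lem:limit}
Let $\cdots\to M_2\to M_1$ be a tower in $\Perf^\gr(C)$ such that the cones of the transition maps escape. Let $F\in\Perf^\gr(C_0)$, and let $f_n\colon i^*M_n\to F$ be compatible maps whose cones escape. Then $M=\holim M_n$ is perfect, and the induced map $i^*M\to F$ is an isomorphism.
\end{lemma}
\begin{proof}
Products of graded modules are computed weight by weight, and in each weight the tower is eventually constant. So the cones of $M\to M_n$ escape, and so do their reductions modulo $s$. The cone of $i^*M\to F$ is, for every $n$, an extension of the $n$-th terms of two escaping sequences. It is therefore zero.

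The weights of $H^\bullet(M)$ are bounded below, and $H^\bullet(M)/s$ embeds into $H^\bullet(F)$. Hence $H^\bullet(M)$ is finitely generated over $R$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\langle\G_1,\dots,\G_r\rangle$ be a stable decomposition of $\Perf^\gr(C_0)$, and put $\widetilde\G_i=\{M:i^*M\in\G_i\}$.
\begin{enumerate}
\item The $\widetilde\G_i$ form a stable decomposition of $\Perf^\gr(C)$, and $\HH_m(\widetilde\G_i)$ has the same rank as $\HH_m(\G_i)$.
\item If $\G_i$ has a weightless generator, then the component of $\Perf(C/(s-1))$ determined by $\widetilde\G_i$ is equivalent to $\overline\G_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
The reduction modulo $s$ of \eqref{eq:hom} is $\Hom^\bullet_{C_0}(i^*M,i^*M')$. Semiorthogonality thus follows from the graded Nakayama lemma. To prove generation we may again assume that there are two components $\langle\cP,\Q\rangle$.

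Let $\T_\cP$ and $\T_\Q$ be the triangulated subcategories generated by $i_*\cP$ and $i_*\Q$. By \eqref{eq:tri}, the functor $i^*$ maps them into $\cP$ and $\Q$. By adjunction they are semiorthogonal. They therefore decompose the triangulated subcategory generated by the image of $i_*$, compatibly with $i^*$.

Let $M\in\Perf^\gr(C)$, and let $Q\to i^*M$ be the $\Q$-component of $i^*M$. Put $M_n=M\otimes_RR/s^n$, and let $Q_n\to M_n$ be its $\T_\Q$-component. The fibre of $M_{n+1}\to M_n$ is $i_*i^*M\tw n$, so the fibre of $Q_{n+1}\to Q_n$ is $i_*Q\tw n$. The natural map $g_n\colon i^*M_n\to i^*M$ has fibre $i^*M\tw n[1]$. Its $\Q$-component $f_n\colon i^*Q_n\to Q$ thus has fibre $Q\tw n[1]$.

By Lemma \ref{lem:limit}, the module $Q_\infty=\holim Q_n$ is perfect and $i^*Q_\infty\simeq Q$. Since $M=\holim M_n$, there is a map $Q_\infty\to M$ compatible with the maps $Q_n\to M_n$. Composing its reduction with $i^*M\to i^*M_n\to i^*M$, which is the identity, shows that this reduction is the given map $Q\to i^*M$. So its cone lies in $\widetilde\cP$. This proves generation. The functor $i^*$ induces an isomorphism on the groups \eqref{eq:hh} and respects the decompositions, which completes the proof of (1).

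For (2), let $G$ be a weightless generator of $\G_i$. We construct a tower $(G_n)$ with
\[
i^*G_n\simeq G\oplus G\tw n[1].
\]
Take $G_1=i_*G$. The triangle \eqref{eq:tri} splits because different twists of $G$ are orthogonal. Given $G_n$, let $G_{n+1}$ be the fibre of the map $G_n\to i_*G\tw n[1]$ adjoint to the second projection. The reduction of this map has the form
\[
G\oplus G\tw n[1]\longrightarrow G\tw n[1]\oplus G\tw{n+1}[2].
\]
It is an isomorphism on $G\tw n[1]$, and its other entries vanish by orthogonality. So $i^*G_{n+1}$ has the required form, compatibly with the projections to $G$. Lemma \ref{lem:limit} gives $\widetilde G\in\widetilde\G_i$ with $i^*\widetilde G\simeq G$.

The weighted dg $R$-algebra $E=\End_C^\bullet(\widetilde G)$ has weights bounded below. Its reduction modulo $s$ is $B=\End^\bullet_\gr(G)$, which has weight $0$. Hence the maps $E_0\to B$ and $E_0\otimes R\to E$ are quasi-isomorphisms.

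Let $M\in\widetilde\G_i$. The $E$-module $\Hom^\bullet_C(\widetilde G,M)$ is perfect, because $B$ is smooth and its cohomology is finitely generated over $R$. The evaluation map $\Hom^\bullet_C(\widetilde G,M)\otimes_E\widetilde G\to M$ is an isomorphism modulo $s$, hence an isomorphism. So the twists of $\widetilde G$ generate $\widetilde\G_i$. At $s=1$ the corresponding component therefore has a generator with endomorphism algebra $B$, and it is equivalent to $\Perf(B)\simeq\overline\G_i$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

Let $N\geq1$, and let $\mathbf d=(d_1,\dots,d_q)$ be positive integers. Consider the polynomial ring $k[z_1,\dots,z_q]$, and assign to $z_a$ the \emph{length} $d_a$. Let $\Lambda_N(\mathbf d)$ be the directed algebra for which $e_i\Lambda e_j$ is the space of polynomials of length $j-i$, for $1\le i\le j\le N$. By Beilinson's theorem \cite{Bei78},
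\[
\Db(\P^{N-1})\simeq\Perf(\Lambda_N(1,\dots,1)),
\]
where $1$ is repeated $N$ times. At the other extreme, $\Lambda_N(N)=k^N$.

\begin{proposition}\label{prop:merge}
Let $\mathbf d=(d,d,d_3,\dots,d_q)$ and $\mathbf d'=(2d,d_3,\dots,d_q)$. Every decomposition $\langle\B_1,\dots,\B_r\rangle$ of $\Perf(A\otimes\Lambda_N(\mathbf d))$ gives rise to a decomposition $\langle\B'_1,\dots,\B'_r\rangle$ of $\Perf(A\otimes\Lambda_N(\mathbf d'))$ such that $\dim\HH_m(\B'_i)=\dim\HH_m(\B_i)$ for all $i$ and $m$. If $\B_i$ is torus-free, then $\B'_i\simeq\B_i$.
\end{proposition}
\begin{proof}
Write $x=z_1$ and $y=z_2$. We proceed in three steps.

\emph{Step 1: shearing.} Give $x$ the weight $1$ and the other variables the weight $0$. Lemmas \ref{lem:up} and \ref{lem:shear} turn the given decomposition into a stable decomposition of $\Perf^\gr(A\otimes\Lambda_N(\mathbf d)^{[-1]})$. If $\B_i$ is torus-free, then by Lemma \ref{lem:weightless} the $i$-th component has a weightless generator, whose endomorphism algebra has perfect category $\B_i$.

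\emph{Step 2: deforming.} Consider the ordinary commutative ring $k[s,x,y,z_3,\dots,z_q]$, with $x$ in degree $-1$ and the other variables in degree $0$. For $f$ not involving $x$, put
\[
\partial(x^af)=\begin{cases}s\,y\,x^{a-1}f&\text{if $a$ is odd,}\\0&\text{if $a$ is even.}\end{cases}
\]
Clearly $\partial^2=0$. The Leibniz rule
\[
\partial(x^af\cdot x^bg)=\partial(x^af)\,x^bg+(-1)^ax^af\,\partial(x^bg)
\]
also holds. If exactly one of $a,b$ is odd, both sides equal $s\,y\,x^{a+b-1}fg$. Otherwise both sides vanish; when $a$ and $b$ are odd, the two terms on the right cancel.

The map $\partial$ has degree $1$, and it preserves weights and lengths. It therefore defines a directed algebra $\Lambda$ over $k[s]$ with $\Lambda/s=\Lambda_N(\mathbf d)^{[-1]}$. Proposition \ref{prop:lift} and Lemma \ref{lem:down} now give a decomposition of $\Perf(A\otimes\Lambda/(s-1))$. Its components have the same Hochschild homology as the $\B_i$, and the $i$-th one is equivalent to $\B_i$ whenever $\B_i$ is torus-free.

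\emph{Step 3: shearing back.} For $s=1$, the map $\partial$ sends the monomials of odd degree in $x$ bijectively onto the monomials of even degree in $x$ which are divisible by $y$. Thus the inclusion of the subalgebra $k[x^2,z_3,\dots,z_q]$ is a quasi-isomorphism. The element $x^2$ has length $2d$ and degree $-2$. If we give it the weight $1$, we obtain a quasi-isomorphism
\[
\Lambda_N(\mathbf d')^{[-2]}\longrightarrow\Lambda/(s-1).
\]
Apply Lemma \ref{lem:up} for these new weights, then the inverse of the equivalence of Lemma \ref{lem:shear}, and finally Lemma \ref{lem:down}. This gives the decomposition of $\Perf(A\otimes\Lambda_N(\mathbf d'))$. Hochschild homology is preserved as before. Torus-free components are preserved by Lemma \ref{lem:weightless}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $N=2^a$. Repeated use of Proposition \ref{prop:merge} replaces $N$ variables of length $1$ by $N/2$ variables of length $2$, and eventually by one variable of length $N$. In this way $\Db(\P^{N-1})$ is replaced by $\Perf(k^N)$. We do this for each factor of $P$ in turn, absorbing the other factors into $A$.

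The result is a decomposition $\langle\B'_1,\dots,\B'_r\rangle$ of the orthogonal sum of $e(P)$ copies of $\A$. Each $\B'_i$ is closed under direct summands, so it is the sum of its intersections $\B_i^{(\nu)}$ with these copies. For fixed $\nu$, these intersections form a decomposition of $\A$. Properties (1) and (2) follow from Proposition \ref{prop:merge}.
\end{proof}

\begin{corollary}\label{cor:cancel}
Let $\B$ be a connected torus-free category, and let $P$ be a dyadic product.
\begin{enumerate}
\item If $\B$ embeds fully faithfully into $\A\otimes\Db(P)$, then it embeds fully faithfully into $\A$.
\item If $\B\otimes\Db(P)\simeq\A\otimes\Db(P)$, then $\B\simeq\A$.
\end{enumerate}
Here functors are understood to be dg functors.
\end{corollary}
\begin{proof}
In (1), the image of $\B$ is admissible. By Theorem \ref{thm3}, $\B$ is an orthogonal sum of admissible subcategories of $\A$. As $\B$ is connected, exactly one of them is non-zero.

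In (2), the category $\A\otimes\Db(P)$ has a decomposition into $e(P)$ copies of $\B$. Each of them contributes one component equivalent to $\B$ to exactly one of the $e(P)$ decompositions of $\A$. Since $\A\neq0$, every one of these decompositions receives at least one component. So each receives exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A fully faithful exact functor $\Db(Z)\to\Db(X\times P)$ is of Fourier--Mukai type \cite{Orl97}, so it lifts to a dg functor. The category $\Db(Z)$ is connected, and it is torus-free by Lemma \ref{lem:nonuniruled}. Now apply Corollary \ref{cor:cancel}(1).
\end{proof}

\section{Towards arbitrary phantoms}\label{sec:towards}

We first record what Theorem \ref{thm3} says about phantoms unconditionally.

\begin{corollary}\label{cor:phantom}
Let $P$ be a dyadic product.
\begin{enumerate}
\item If $\A\otimes\Db(P)$ contains a torus-free phantom, then $\A$ contains a phantom.
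\item If $S$ is a point or a del Pezzo surface, then every phantom $\B\subseteq\Db(S\times P)$ has $\HH^1(\B)\neq0$.
\item If $\A$ has no non-trivial decomposition, then in any decomposition of $\A\otimes\Db(P)$ at most $e(P)$ components have non-zero Hochschild homology.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), the phantom is the orthogonal sum of the categories $\B^{(\nu)}$, and any non-zero one among them is a phantom in $\A$. For (2), note that $\Db(S)$ has a full exceptional collection. An admissible subcategory with $\HH_\bullet=0$ therefore has $K_0=0$, and it is zero by \cite{Pir23a}. So (2) follows from (1). For (3), each of the $e(P)$ decompositions of $\A$ has at most one non-zero component, and we conclude by Theorem \ref{thm3}(1).
\end{proof}

\begin{remark}
It is asked in \cite[Problem 21]{JS} whether a Fano threefold can contain a phantom. Every Fano threefold of Picard number at least $6$ is the product of a del Pezzo surface and $\P^1$. For these threefolds, Corollary \ref{cor:phantom} excludes phantoms with $\HH^1=0$, and Theorem \ref{thm4} excludes all phantoms if Conjecture \ref{conj} holds.
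\end{remark}

\begin{proof}[Proof of Theorem \ref{thm4}]
A phantom $\B\subseteq\A$ gives the phantom $\B\otimes\O$ in $\A\otimes\Db(P)$. For the converse it suffices, by Theorem \ref{thm3}(1), to show that $\B_i\neq0$ implies $\B'_i\neq0$ in Proposition \ref{prop:merge}.

Steps 1 and 3 of that proof preserve non-zero components. In Step 2, let $\widetilde G$ be the component of $C=A\otimes\Lambda$ in $\widetilde\G_i$. It generates a component of a $k[s]$-linear decomposition of $\Perf(C)$, and $C$ is smooth and proper over $k[s]$. Hence $B=\End^\bullet_C(\widetilde G)$ is smooth and proper over $k[s]$ as well. The fibre of $B$ at $s=0$ is not acyclic, since $\G_i\neq0$. As $B$ is weighted, its fibres at all $s\neq0$ are isomorphic. By Conjecture \ref{conj}, the fibre at $s=1$ is not acyclic. So the $i$-th component at $s=1$ is non-zero.
\end{proof}

\end{document}
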